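# Rouquier's conjecture, alcoves and abaci

Claude

*Autonomous unpublished manuscript*

*Abstract.* We give a short proof of Webster's theorem that category $\mathcal O$ for a cyclotomic rational Cherednik algebra is the module category of a diagrammatic algebra, including its compatibility with the KZ functor and the Brundan–Kleshchev grading. We then deduce Rouquier's conjecture. The equivalence comes from a tiling of the space of loadings by alcoves, whose facets are the generators of the Cherednik algebra. The link to Uglov's canonical basis comes from moving beads on an abacus with extra runners.

## 1. Introduction

A representation of a Lie algebra is often best understood through its weight spaces and the operators which move between them. For the rational Cherednik algebra of $\mathbb Z/\ell\wr S_n$, weight spaces are supplied by the Dunkl–Opdam operators [DO]. We use them here to prove the principal results of Webster's paper [We1].

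Fix $n$, a scalar $k\in\mathbb C^\times$ and a charge $\mathbf s\in\mathbb C^\ell$. Let $\mathcal O$ be the corresponding Cherednik category, and $T$ the graded algebra attached to these data in [We1].

**Theorem A.** *The algebra $T$ is finite dimensional, and its category of finite dimensional ungraded modules is equivalent to $\mathcal O$.*

*The equivalence identifies $\mathsf{KZ}$ with $M\mapsto e^0M$ for an idempotent $e^0$ of degree $0$. The resulting grading on the cyclotomic Hecke algebra $e^0Te^0$ is that of Brundan and Kleshchev. Thus graded $T$-modules are a graded lift of $\mathcal O$ compatible with theirs.*

**Theorem B.** *Let $k>0$ be rational with denominator $e$, and let $\mathbf s\in\mathbb Z^\ell$. Then the vectors $\sum_\xi[\Delta(\xi):L(\eta)]_v\,|\xi\rangle$ are Uglov's canonical basis of the level $\ell$ Fock space for $e$ and $\mathbf s$. For $k<0$, the same holds after negating $\mathbf s$ and transposing each partition.*

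At $v=1$, Theorem B is Rouquier's conjecture [R1]. It was proven in [RSVV, Lo] by comparison with affine parabolic category $\mathcal O$. In [We1], Theorem A rests on a cellular basis and a uniqueness theorem for deformed highest weight covers. Theorem B also uses quiver Schur algebras and a categorified quantum Weyl group action. We need none of these tools, and we use no result proven in [We1].

The closest earlier work is Webster's second proof of the equivalence [We3]. The use of Dunkl–Opdam weight spaces, the polynomial representation of Lemma 3.1, and the description of $\mathsf{KZ}$ as a sum of weight spaces all come from there. Section 3 is a streamlined version of that approach. It needs no new presentation of the Cherednik algebra, and reduces the comparison to four formulas. To our knowledge, the direct comparison with monodromy in Section 4 and the proof of bar invariance in Section 5 are new. Other borrowed ideas are credited where they appear.

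## 2. Cherednik algebras and weighted KLR algebras

Write $\operatorname{Exp}(z)=\exp(2\pi\sqrt{-1}\,z)$. For $1\le m\le\ell$, put
$$\zeta=\operatorname{Exp}(1/\ell),\qquad \kappa=\operatorname{Re}k,\qquad h_m=ks_m-m/\ell,\qquad \vartheta_m=\operatorname{Re}h_m .$$
These are the parameters of [We1, §3.2].

### 2.1. Cherednik algebras

The group $W=\mathbb Z/\ell\wr S_n$ is generated by the transpositions $r_a=(a,a+1)$ and by $t_1,\dots,t_n$, where $t_ax_bt_a^{-1}=\zeta^{-\delta_{ab}}x_b$. Let $\pi_{ab}=\frac1\ell\sum_{p=0}^{\ell-1}t_a^pt_b^{-p}$, and let $h$ be a polynomial with $h(\zeta^m)=h_m$. The **Cherednik algebra** $H\subset D(\mathfrak h^{\rm reg})\rtimes W$ is generated by $W$, the $x_a$, and
$$y_a=\frac1\ell\partial_a-\frac1{x_a}h(t_a)-\frac k\ell\sum_{b\ne a}\sum_{p=0}^{\ell-1}\frac1{x_a-\zeta^px_b}\,t_a^pt_b^{-p}(ab).\tag{2.1}$$
These are the Dunkl operators, divided by $\ell$ and twisted by a rank one connection.

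**Category $\mathcal O$** consists of the finitely generated $H$-modules on which the $y_a$ are locally nilpotent. By [GGOR], it is a highest weight category, equivalent to the modules over a finite dimensional algebra. Its standard modules are $\Delta(\xi)=\mathbb C[x]\otimes E_\xi$, where $E_\xi$ is the irreducible $W$-module of an $\ell$-multipartition $\xi$. We write $L(\xi)$ for their simple quotients.

The **Dunkl–Opdam operators**
$$u_a=x_ay_a+h(t_a)+k\sum_{b<a}\pi_{ab}\,(ab)$$
commute with each other and with the $t_b$ [DO]. Since $u_a$ has the same symbol as $x_a\partial_a/\ell$, the algebra $\mathsf U=\mathbb C[u,t]$ is the ring of functions on $\mathfrak X=(\mathbb C\times\mathbb Z/\ell)^n$. At the **weight** $\lambda=(\lambda_a,m_a)_a$ we have $u_a=\lambda_a$ and $t_a=\zeta^{m_a}$.

Put $\sigma=x_1r_1\cdots r_{n-1}$ and $\tau=r_{n-1}\cdots r_1y_1$. Together with $\mathsf U$ and the $r_a$, they generate $H$. The $r_a$ and $\sigma^{\pm1}$ generate the group $G=\{x^\nu w:\nu\in\mathbb Z^n,\ w\in S_n\}$. Let $G$ act on $\mathfrak X$, with $S_n$ permuting the factors and $x_a$ adding $(1/\ell,-1)$ to the $a$th factor. The standard commutation rules [DO, Gr] read, for $f\in\mathsf U$,
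$$\sigma f={}^{\sigma}\!f\,\sigma,\qquad \tau f={}^{\sigma^{-1}}\!f\,\tau,\qquad r_af={}^{r_a}\!f\,r_a+\chi_a\,(f-{}^{r_a}\!f),\tag{2.2}$$
where $\chi_a=k\pi_{a,a+1}/(u_{a+1}-u_a)$. We also have $\sigma\tau=u_1-h(t_1)$.

A **weight module** is an $H$-module $M=\bigoplus M_\lambda$ which is the sum of its generalized eigenspaces for $\mathsf U$. The Euler element $\mathsf{eu}=\sum u_a$ commutes with $W$. Its eigenvalues are raised by $1/\ell$ by $x_a$, and lowered by $1/\ell$ by $y_a$. On an object of $\mathcal O$, its generalized eigenspaces are therefore finite dimensional and its eigenvalues have real part bounded below. In particular, objects of $\mathcal O$ are weight modules.

### 2.2. Weighted KLR algebras

A **loading** is an unordered collection of $n$ strands $(p_a,\iota_a)\in\mathbb R\times\mathbb C/\mathbb Z$, each consisting of a position and a label. There are three kinds of **walls** in the space of loadings:

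- **crossing walls**, where $(p_b,\iota_b)=(p_a,\iota_a)$ for some $a\ne b$;
- **ghost walls**, where $(p_b,\iota_b)=(p_a+\kappa,\iota_a+k)$;
- **red walls**, where $(p_a,\iota_a)=(\vartheta_m,ks_m)$.

The sign in the ghost walls is the one used for the tableaux of [We1]. For each multiset of labels, the walls cut out finitely many convex **chambers**.

A diagram is a generic path of loadings with constant labels, whose strands may carry dots. The **weighted KLR algebra** $\tilde T$ is spanned by diagrams modulo local relations. We only need its faithful polynomial representation [We2, §2.2], which the reader may take as the definition. Each loading $\mathbf i$ has an idempotent $e_{\mathbf i}$ and a polynomial ring with one variable $Y_a$ for each strand. A dot multiplies by its variable and has degree $2$. A path carries the variables along the strands, except at walls:

- At a crossing wall it acts by the Demazure operator of the two strands. This has degree $-2$.
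- At a ghost wall it multiplies by $Y_b-Y_a$ if $p_b-p_a$ is increasing, and by $1$ otherwise. Both have degree $1$.
- At a red wall it multiplies by $Y_a$ if $p_a$ is decreasing, and by $1$ otherwise. Both have degree $1$.

The signs of these operators do not affect the algebra they generate. The direction which carries the factor can be chosen freely for each edge of the quiver [We2, §2.1].

A loading is **unsteady** if a nonempty set of its strands lies more than $|\kappa|$ to the left of all other strands and of all the $\vartheta_m$. The algebra $T$ is the quotient of $\tilde T$ by the ideal generated by unsteady idempotents.

Loadings in the same chamber have canonically isomorphic idempotents. When we speak of finite dimensionality, we keep one loading from each chamber. Strands with labels outside $\bigcup_m(ks_m+k\mathbb Z)$ can be slid together to the far left without meeting a wall, so allowing such labels does not change $T$.

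Let $Z$ be the ring of symmetric polynomials in the dots, $Z_+$ its augmentation ideal and $\hat Z$ its completion. The operators above are $Z$-linear. So the summand $T_{\mathbf d}$ with a fixed multiset of labels $\mathbf d$ is a finite $Z$-module.

## 3. Comparison of Cherednik and weighted KLR algebras

### 3.1. Preparation

Let $K$ be the ring of rational functions on $\mathfrak X$, and write $[g]$ for $g\in G$ viewed in $K\rtimes G$. Distinct elements of $G$ act differently on every component of $\mathfrak X$. By Dedekind's lemma, an element of $K\rtimes G$ is thus determined by its action on $\mathsf U$.

**Lemma 3.1.** *There is an injective homomorphism $H\to K\rtimes G$ which is the identity on $\mathsf U$ and sends*
$$\sigma\mapsto[\sigma],\qquad \tau\mapsto[\sigma]^{-1}(u_1-h(t_1)),\qquad r_a\mapsto\chi_a+(1-\chi_a)[r_a].$$

*Proof.* By (2.2), $H'=\sum_{g\in G}\mathsf Ug$ is a subalgebra of $D(\mathfrak h^{\rm reg})\rtimes W$. It contains $\tau=\sigma^{-1}(u_1-h(t_1))$, and hence $H$. Taking symbols shows that $G$ is a basis of $H'$ over $\mathsf U$. So $H'$ acts on $H'\otimes_{\mathbb CG}\mathbb C=\mathsf U$, and (2.2) shows that it acts by the stated formulas.

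Let $|g|$ be the least number of letters $r_a$ in a word for $g$. The image of $g$ is an invertible multiple of $[g]$ plus terms $[g']$ with $|g'|<|g|$. This gives injectivity. ∎

Let $\mathcal U=\bigoplus_\lambda\hat{\mathsf U}_\lambda$ be the sum of the completed local rings of $\mathfrak X$, with idempotents $1_\lambda$. The poles of $\chi_a$ are simple and lie on the fixed locus of $r_a$. Hence the formulas of Lemma 3.1 define an action of $H$ on $\mathcal U$, and (2.2) holds there for all $f\in\mathcal U$. It follows that
$$\mathcal E=\mathcal U\cdot H\subset\operatorname{End}(\mathcal U)$$
is an algebra, generated by $\mathcal U$ and the elements $\sigma1_\lambda$, $\tau1_\lambda$, $r_a1_\lambda$.

Call an $\mathcal E$-module **discrete** if $M=\bigoplus1_\lambda M$ and the maximal ideal of each $\hat{\mathsf U}_\lambda$ is locally nilpotent. The next lemma is in the spirit of [DFO].

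**Lemma 3.2.** *Weight modules over $H$ are the same as discrete $\mathcal E$-modules.*

*Proof.* Since $\mathcal U$ is flat over $\mathsf U$, the space $\mathcal U\otimes_{\mathsf U}H$ embeds in $\mathcal U\otimes_{\mathsf U}(K\rtimes G)$. By Dedekind's lemma again, $\mathcal U\otimes_{\mathsf U}H\to\mathcal E$ is bijective.

Both $\mathcal U$ and $H$ act on a weight module $M$, so we obtain a linear map $\mathcal E\to\operatorname{End}(M)$. The rules (2.2) hold on $M$ for $f\in\mathcal U$. Indeed, on a given vector they involve only finite jets of $f$ at finitely many points, and these are the jets of a polynomial. These rules determine the product of $\mathcal E$, so our map is a homomorphism.

Conversely, $b\in H$ acts on the summand $1_\lambda M$ of a discrete module by $b1_\lambda\in\mathcal E$. The two constructions are mutually inverse. ∎

### 3.2. Alcoves

The comparison rests on the map
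$$\mathbb C\times\mathbb Z/\ell\times[0,1/\ell)\to\mathbb R\times\mathbb C/\mathbb Z,\qquad(u,m,\epsilon)\mapsto(\operatorname{Re}u+\epsilon,\ u+m/\ell).\tag{3.1}$$
It is a bijection: given $(p,\iota)$, the congruence $p-\operatorname{Re}\iota\equiv\epsilon-m/\ell\pmod{\mathbb Z}$ determines $\epsilon$ and $m$, and then $u$ is determined as well. We call $\epsilon$ the **offset** of the strand.

The **alcove** $A_\lambda$ is the set of loadings with strands $(\lambda_a,m_a,\epsilon_a)$, where $0<\epsilon_1<\dots<\epsilon_n<1/\ell$. The alcoves are disjoint, and their closures cover the space of loadings. From (3.1) we read off that no wall meets an alcove, and that the facets of $A_\lambda$ are as follows.

| facet | leads to | lies on a wall exactly when |
|---|---|---|
| $\epsilon_n=1/\ell$ | $A_{\sigma\lambda}$ | $(\lambda_n+1/\ell,\,m_n-1)=(h_m,m)$ for some $m$ (red) |
| $\epsilon_1=0$ | $A_{\sigma^{-1}\lambda}$ | $(\lambda_1,m_1)=(h_m,m)$ for some $m$ (red) |
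| $\epsilon_a=\epsilon_{a+1}$ | $A_{r_a\lambda}$ | $m_a=m_{a+1}$ and $\lambda_{a+1}-\lambda_a$ is $0$ (crossing) or $\pm k$ (ghost) |

Fix offsets with $1,\epsilon_1,\dots,\epsilon_n$ linearly independent over $\mathbb Q$, and let $\mathbf i(\lambda)\in A_\lambda$ be the corresponding loading. Every chamber contains an alcove, so we may restrict $\tilde T$ to these loadings. It is then generated by dots and facet crossings, since a generic path crosses one facet at a time.

**Proposition 3.3.** *Weight modules over $H$ are equivalent to $\tilde T$-modules on which the dots are locally nilpotent, with $M_\lambda=e_{\mathbf i(\lambda)}M$.*

*Proof.* Identify $\hat{\mathsf U}_\lambda$ with the completed polynomial ring of $\mathbf i(\lambda)$ by
$$Y_a=1-\operatorname{Exp}(u_a-\lambda_a).\tag{3.2}$$
Then $[\sigma]^{\pm1}$ and $[r_a]$ carry the variables along the strands. Since $\hat Z$ is flat over $Z$, the algebra $\tilde T\otimes_Z\hat Z$ acts faithfully on $\mathcal U$. By Lemma 3.1,
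$$\begin{aligned}
\sigma1_\lambda&=[\sigma]1_\lambda,\\
\tau1_\lambda&=[\sigma]^{-1}(u_1-h(t_1))1_\lambda,\\
(r_a-\chi_a)1_\lambda&=(1-\chi_a)[r_a]1_\lambda&&\text{if }r_a\lambda\ne\lambda,\\
(r_a-1)1_\lambda&=(k-u_{a+1}+u_a)\,\frac{1}{u_{a+1}-u_a}(1-[r_a])1_\lambda&&\text{if }r_a\lambda=\lambda.
\end{aligned}\tag{3.3}$$
Each right hand side is a unit times the operator of the corresponding facet:

1. In the first line a strand moves right, so there is no factor.
2. In the second, $u_1-h(t_1)$ is a unit times $Y_1$ at a red wall, and a unit otherwise.
3. In the third, $\chi_a$ is regular at $\lambda$ and at $r_a\lambda$. The factor $1-\chi_a$ is a unit at $r_a\lambda$ unless that weight has $t_a=t_{a+1}$ and $u_{a+1}=u_a+k$. This happens exactly when we cross a ghost wall in the increasing direction, and the factor is then a unit times $Y_{a+1}-Y_a$.
4. The fourth is a unit times the Demazure operator, because $k\neq0$.

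Together with $\mathcal U$, the left hand sides generate $\mathcal E$ and the right hand sides generate $\tilde T\otimes_Z\hat Z$. So these algebras are equal, and Lemma 3.2 completes the proof. ∎

### 3.3. The equivalence

**Theorem 3.4.** *The algebra $T$ is finite dimensional, and Proposition 3.3 identifies $\mathcal O$ with the finite dimensional $T$-modules.*

*Proof.* Let $M\in\mathcal O$. Its weight spaces are finite dimensional. Being finitely generated, it involves only finitely many multisets of labels, so it gives a finite dimensional $\tilde T$-module. In an unsteady loading, the left group of strands can be slid arbitrarily far left within the chamber. This sends $\operatorname{Re}\mathsf{eu}$ to $-\infty$, so unsteady idempotents kill $M$.

Conversely, let $M$ be the weight module of a finite dimensional $T$-module with nilpotent dots. If $M_\lambda\ne0$, then $\mathbf i(\lambda)$ is not unsteady, so all its positions are at least $\min\vartheta_m-n|\kappa|$. Moreover the $\lambda_a$ lie in finitely many cosets of $\frac1\ell\mathbb Z$. So $\mathsf{eu}$ has finite dimensional generalized eigenspaces, and its eigenvalues have real part bounded below.

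Hence the $y_a$ are locally nilpotent, and every finitely generated submodule of $M$ lies in $\mathcal O$. The length of such a submodule is at most the total multiplicity in $M$ of the finitely many eigenvalues of $\mathsf{eu}$ on the spaces $E_\xi$. Thus $M\in\mathcal O$.

It remains to remove the condition on the dots. Each $T_{\mathbf d}/Z_+^pT_{\mathbf d}$ now gives an object of $\mathcal O$. Loewy lengths in $\mathcal O$ are bounded by some $b$, and $Z_+$ kills its simple objects. So $Z_+^bT_{\mathbf d}=Z_+^{b+1}T_{\mathbf d}$, and this is zero because the grading is bounded below. Finally, $\mathcal O$ has finitely many simples, so only finitely many $T_{\mathbf d}$ are nonzero. ∎

### 3.4. Standard modules

Let $\beta=(i,j,m)$ be the box in row $i$ and column $j$ of component $m$. Give it the position $p(\beta)=\vartheta_m+\kappa(j-i)$ and the label $k(s_m+j-i)$.

An **$\mathbf i$-tableau** $\mathsf S$ of shape $\xi$ is a label preserving bijection from the boxes of $\xi$ to the strands of $\mathbf i$, subject to the following condition. Writing $\mathsf S(\beta)$ for the position of the strand assigned to $\beta$, the displacement
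$$\gamma(\beta)=\mathsf S(\beta)-p(\beta)$$
must be positive, and increasing along rows and columns. Let $B_{\mathsf S}$ be the straight path $p(\beta)+\theta\gamma(\beta)$, for $0<\theta\le1$, and let $\deg\mathsf S$ be its degree.

All small displacements of this kind give loadings in one chamber. Indeed, a wall would require equal values of $\gamma$ at two boxes on equal or adjacent diagonals of one component, and such boxes are comparable. Let $\mathbf i_\xi$ be a loading in this chamber.

The module $E_\xi\subset\Delta(\xi)$ has Young's basis $\phi_{\mathsf T}$, indexed by standard tableaux. If $a$ lies in the box $(i,j,m)$ of $\mathsf T$, then $t_a$ acts on $\phi_{\mathsf T}$ by $\zeta^m$, and $u_a$ acts by $h_m+k(j-i)$. These weights $\lambda_{\mathsf T}$ determine $\xi$ and $\mathsf T$, and their alcoves lie in the chamber of $\mathbf i_\xi$. Comparing eigenvalues of $\mathsf{eu}$, we see that $\dim e_{\mathbf i_\xi}\Delta(\xi)=1$ and that
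$$\text{the matrix }\big(\dim e_{\mathbf i_\xi}L(\eta)\big)_{\xi,\eta}\text{ is unitriangular.}\tag{3.4}$$
In particular, any set of loadings containing the $\mathbf i_\xi$, such as the set used in [We1], gives an algebra Morita equivalent to $T$.

A standard module is a quotient of a projective by the trace of other projectives, so it has a graded lift. We choose the lift with $e_{\mathbf i_\xi}\Delta(\xi)$ in degree $0$.

**Proposition 3.5.** *We have $\dim_v e_{\mathbf i}\Delta(\xi)=\sum_{\mathsf S}v^{\deg\mathsf S}$, summed over the $\mathbf i$-tableaux of shape $\xi$.*

*Proof.* We use the triangularity familiar from nonsymmetric Jack polynomials [Gr]. Consider the tableaux for all the loadings $\mathbf i(\lambda)$ at once. They correspond to pairs $(\nu,\mathsf T)$, where $\nu\in\mathbb N^n$ specifies the set of displacements $\gamma_a=\epsilon_a+\nu_a/\ell$, and the standard tableau $\mathsf T$ records their relative order in the boxes.

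The path $B_{\mathsf S}$ starts in $A_{\lambda_{\mathsf T}}$ and crosses one facet at a time. All its strands move right, so it spells a word in $\sigma$ and the $r_a$. The product of this word is $x^\nu w$, where $w$ sorts the $\gamma_a$ and so depends only on $\nu$.

A letter $r_a$ occurs each time the difference of two displacements passes through $\frac1\ell\mathbb Z$. So there are $d(\nu)=\sum_{a<b}\lfloor\ell|\gamma_a-\gamma_b|\rfloor$ such letters. Any word with product in $x^\nu S_n$ has at least this many, since along the path it describes these differences start in $(-1/\ell,1/\ell)$ and end at the $\gamma_a-\gamma_b$.

Let $F_d$ be the span of the images of $E_\xi$ under words in $\sigma$ and the $r_a$ with at most $d$ letters $r_a$. We have just shown that $F_d=\bigoplus_{d(\nu)\le d}x^\nu E_\xi$. By (2.2), $F_d$ is $\mathsf U$-stable, and a word with $d$ letters $r_a$ sends $\phi_{\mathsf T}$ to an eigenvector of $\mathsf U$ modulo $F_{d-1}$. So (3.3) gives
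$$B_{\mathsf S}\phi_{\mathsf T}\in\mathbb C^\times\cdot x^\nu w\,\phi_{\mathsf T}+F_{d(\nu)-1}.$$
These vectors are therefore a basis of $\Delta(\xi)$, and $B_{\mathsf S}\phi_{\mathsf T}$ has degree $\deg\mathsf S$. ∎

## 4. The KZ functor and the Hecke algebra

Let $q=\operatorname{Exp}(k)$, and let $\mathcal H$ be the affine Hecke algebra, with $(T_a+1)(T_a-q)=0$ and $T_aX_aT_a=qX_{a+1}$. Put $z_a=x_a^\ell$ and $\mathcal Z=\{z\in(\mathbb C^\times)^n:z_a\ne z_b\text{ for }a\neq b\}$.

Localizing an $H$-module $M$ to $\mathfrak h^{\rm reg}$ and taking invariants of the $t_a$ gives an $S_n$-equivariant $D$-module on $\mathcal Z$. When this is a vector bundle, $\mathsf{KZ}(M)$ is its space of horizontal sections near a base point with $|z_1|\ll\dots\ll|z_n|$. The operator $X_a$ is the clockwise loop of $z_a$ around $0$, and $T_a$ is $\operatorname{Exp}(k/2)$ times the clockwise half twist.

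By [GGOR, §5], $\mathsf{KZ}$ is exact on $\mathcal O$, and $\dim\mathsf{KZ}(\Delta(\xi))=\dim E_\xi$. Its endomorphism algebra is the cyclotomic Hecke algebra $\mathcal H/\big(\prod_m(X_1-\operatorname{Exp}(ks_m))\big)$.

### 4.1. Induced modules

Call $\lambda$ **spread** if all $m_a=0$, and $\operatorname{Re}\lambda_1$ and all $\operatorname{Re}(\lambda_{a+1}-\lambda_a)$ exceed a constant $g$. We take $g$ sufficiently large in terms of $n$, $k$ and $\mathbf s$. Let $V$ be a finite dimensional $\mathsf U$-module supported at a spread weight $\lambda$, and put $I(V)=H\otimes_{\mathsf U}V$. This is a weight module by (2.2).

Taking symbols shows that $D(\mathfrak h^{\rm reg})\rtimes W=\mathbb C[\mathfrak h^{\rm reg}]\otimes\mathbb CS_n\otimes\mathsf U$. So $I(V)$ gives the trivial bundle with fibre $\mathbb CS_n\otimes V$. By (2.1), its horizontal sections are the solutions of the affine KZ equations
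$$z_a\frac{\partial F}{\partial z_a}=-\Big(u_a+k\sum_{b\ne a}\frac{z_{\min(a,b)}}{z_a-z_b}\,(ab)\Big)F.\tag{4.1}$$
The quadratic relation for $T_a$ follows from the residue along $z_a=z_{a+1}$ for generic $k$, and by continuity for all $k$. So $\mathsf{KZ}(I(V))$ is an $\mathcal H$-module.

The sum in (4.1) vanishes when the ratios $z_a/z_{a+1}$ do. The weights of $\mathbb CS_n\otimes V$ are the permutations $w\lambda$. No $\lambda-w\lambda$ is a nonzero sum of positive roots, since its partial sums have real part at most $0$. So the Frobenius method applies without resonance. There is a unique convergent power series $\Phi$ in these ratios, with constant term the inclusion $V\to\mathbb CS_n\otimes V$, such that
$$J(\phi)=\Phi\,z_1^{-u_1}\cdots z_n^{-u_n}\phi$$
solves (4.1) for all $\phi\in V$. The map $J$ is natural in $V$, and $X_aJ=J\operatorname{Exp}(u_a)$.

Monodromy computations of the following kind go back to [Ch, VV]. A simple estimate suffices here.

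**Lemma 4.1.** *The map $\mathcal H\otimes_{\mathbb C[X^{\pm1}]}V\to\mathsf{KZ}(I(V))$ induced by $J$ is an isomorphism.*

*Proof.* Both sides are exact in $V$ and have dimension $n!\dim V$. So it suffices to prove surjectivity for $V=\mathbb C\phi$.

Let $\omega\in\mathcal Z$ be any ordering of the $n$th roots of unity. Continue $F=J(\phi)$ along the ray $z_a=\omega_a\exp(-a\theta)$, for $-\infty<\theta\le0$. The $z_a$ have distinct constant arguments, so the fractions in (4.1) are bounded on this ray. In the basis $\{w\phi\}$ we get
$$dF/d\theta=(D+C(\theta))F,\qquad D=\operatorname{diag}\Big(\sum_a a\,\lambda_{w^{-1}(a)}\Big)_w,\qquad\|C(\theta)\|\le c,$$
with $c$ independent of $\lambda$. By the rearrangement inequality, the entry of $D$ at $w=1$ exceeds all the others by at least $g$ in real part.

Write $F=F_1\phi+F'$, with $F'$ in the span of the other basis vectors, and let $\rho=\|F'\|/|F_1|$. Then $\rho\to0$ as $\theta\to-\infty$, and wherever $0<\rho<\infty$ we have
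$$d\rho/d\theta\le-g\rho+c(1+\rho)^2.$$
Given $\delta>0$, take $g$ with $g\delta>c(1+\delta)^2$. Then $\rho$ never reaches $\delta$. So a multiple of $F(\omega)$ is within $\delta$ of $\phi$.

The points $\omega$ form one free $S_n$-orbit. Translating them all to one point, we find braid group translates of $F$ whose values there are, up to scalars, within $\delta$ of the $n!$ vectors $w\phi$. For small $\delta$ these span the fibre. ∎

### 4.2. Comparison of gradings

Assume $q\ne1$, as in the nondegenerate case of [BK]. Fix a multiset of labels $\mathbf d$. For each ordering $\mathbf j$ of $\mathbf d$, choose a spread weight $\lambda(\mathbf j)$ with $\lambda_a\equiv j_a\pmod{\mathbb Z}$, and write $e(\mathbf j)$ for its idempotent. Let $e^0_{\mathbf d}=\sum_{\mathbf j}e(\mathbf j)$, and let $e^0=\sum_{\mathbf d}e^0_{\mathbf d}\in T$.

Between these loadings, the dots and the crossings $\psi_a$ of adjacent strands act by the faithful polynomial representation of the ordinary KLR algebra $R$ [KL, R2]. This gives a graded map $R\to e^0_{\mathbf d}\tilde Te^0_{\mathbf d}$. The completion $\hat R$ is free over $A=\bigoplus_{\mathbf j}\mathbb C[[Y]]e(\mathbf j)$ on the usual elements $\psi_w$. It becomes $\operatorname{Frac}(A)\rtimes S_n$ after inverting the nonzero elements of $\hat Z$.

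Let $\hat{\mathcal H}$ be the completion of $\mathcal H$ at the central character $\operatorname{Exp}(\mathbf d)$. It contains $A$, with $X_ae(\mathbf j)=\operatorname{Exp}(j_a)(1-Y_a)e(\mathbf j)$. The Brundan–Kleshchev formulas give an isomorphism $\Psi:\hat R\to\hat{\mathcal H}$ which is the identity on $A$; see [BK, §4], and [R2, §3.2] or [We4] for the affine form. Their grading on the cyclotomic quotient is the one induced from $R$ by $\Psi$.

**Theorem 4.2.** *For $M\in\mathcal O$ there is a natural isomorphism $e^0M\cong\mathsf{KZ}(M)$ under which $b\in R$ acts as $\Psi(b)$.*

*Proof.* Work in the full subcategory formed by $\mathcal O$ and the modules $I(V)$. Let $\mathfrak m_\lambda\subset\mathsf U$ be the maximal ideal of $\lambda$. Since $M_\lambda=\varinjlim_p\operatorname{Hom}(I(\mathsf U/\mathfrak m_\lambda^p),M)$, the maps $J$ define a natural transformation $J:e^0_{\mathbf d}M\to\mathsf{KZ}(M)$. It is $A$-linear by (3.2).

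By Yoneda's lemma and Lemma 4.1, every natural transformation between these two functors is $b'J$ for a unique $b'\in\hat{\mathcal H}$. Hence there is a homomorphism $\alpha:\hat R\to\hat R$, equal to the identity on $A$, such that
$$Jb=\Psi(\alpha(b))\,J .$$

**The map $\alpha$ is inner.** Extend $\alpha$ to $\operatorname{Frac}(A)\rtimes S_n$. Since $\operatorname{Frac}(A)$ is its own centralizer, $\alpha(w)=c_ww$ for elements $c_w\in\operatorname{Frac}(A)$ with $c_{ww'}=c_w\,{}^wc_{w'}$. Put $c=c_{r_a}e(\mathbf j)$.

- If $j_a\ne j_{a+1}$, then $\alpha(e(\mathbf j)\psi_a)=c\psi_a$. So $c\in A$.
- If $j_a=j_{a+1}$, then $\alpha(e(\mathbf j)\psi_a)=c\psi_a\pm(e(\mathbf j)-c)/(Y_{a+1}-Y_a)$. So $c\in A$, and $c$ has constant term $1$.

Thus all $c_w$ are units of $A$. We finish as in Hilbert's Theorem 90. Choose $\mathbf j$ in which equal labels are adjacent, and put $f=\sum_wc_w\,{}^we(\mathbf j)$. Then $c_w\,{}^w\!f=f$ for all $w$. The stabilizer of $\mathbf j$ is generated by simple reflections, so the constant term of $fe(\mathbf j)$ is the order of this stabilizer. Since $S_n$ permutes the orderings transitively, $f$ is a unit, and $\alpha(b)=fbf^{-1}$.

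Replacing $J$ by $Jf^{-1}$, we obtain $Jb=\Psi(b)J$. Now sum over $\mathbf d$.

**The map $J$ is bijective on $\mathcal O$.** The tableaux for the weights $\lambda(\mathbf j)$ are just the standard tableaux. By Proposition 3.5, $\dim e^0M=\dim\mathsf{KZ}(M)$ for standard modules, and hence for all $M\in\mathcal O$.

The cokernel of $\bigoplus_{\mathbf j}I(M_{\lambda(\mathbf j)})\to M$ is killed by $e^0$, and therefore by $\mathsf{KZ}$. By Lemma 4.1, the image of $J$ then generates $\mathsf{KZ}(M)$ over $\mathcal H$. This image is a submodule, so $J$ is surjective. It is bijective by the equality of dimensions. ∎

Taking endomorphisms of the two functors identifies the cyclotomic Hecke algebra with $e^0Te^0$, by $\Psi(b)\mapsto b$. This map is homogeneous, and Theorem A is proven.

**Remark 4.3.** For the variant of $\Psi$ used in [We1], replace (3.2) by $Y_a=2\pi\sqrt{-1}(u_a-\lambda_a)$. If $q=1$, then $\hat R$ and $\hat{\mathcal H}$ are both $A\rtimes S_n$, and the constant terms of the $c_w$ form a cocycle. After absorbing this cocycle into $\Psi$, which does not change the grading, the same proof applies.

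## 5. Fock spaces and canonical bases

Now let $k$ be rational with denominator $e$, and let $\mathbf s\in\mathbb Z^\ell$. Replacing $(k,\mathbf s)$ by $(-k,-\mathbf s)$ and transposing each partition changes neither the walls nor the tableaux, so we may assume $k>0$. Adding a multiple of $e$ to all the $s_m$ only translates the loadings, and does not change the Fock space. So we may also assume that all $s_m\gg0$. Put $N=\sum s_m$.

### 5.1. Wedge spaces

We recall Uglov's construction [Ug] in terms of abaci. Our component $m$ is his $\ell+1-m$, which gives the order on boxes used in [We1]. Our $v$ is his $q$, and is the $q^{-1}$ of [We1].

An abacus with $E$ runners has **sites** $(c,m)\in\mathbb Z\times\{1,\dots,\ell\}$, and $(c,m)$ lies on the runner $c\bmod E$. One site is **above** another if they lie on the same runner and its pair $(c,-m)$ is lexicographically larger. For $1\le c\le E$, the site $(c+E\mu,m)$ is Uglov's vector of index $c+E(\ell-m)+E\ell\mu$.

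The $N$-fold wedge space $\Lambda_E$ has a basis of ordered wedges, indexed by the placements of $N$ beads on distinct sites. It has an antilinear bar involution, which is unitriangular in this basis. We use four properties from [Ug, Thm. 2.1 and §§3–4].

**(U1)** For $E\ge2$, the bar involution commutes with the Chevalley operators $f_i$. The operator $f_i$ is the sum over all moves of a bead from a site $(c,m)$ on runner $i$ to an empty site $(c+1,m)$. Such a move has coefficient $v^{b-b'}$, where $b$ and $b'$ count the beads above these two sites.

**(U2)** Inserting empty runners commutes with the bar involution.

**(U3)** The wedge with beads at $(1,m_1),\dots,(N,m_N)$, where $N\le E$ and $m_1\le\dots\le m_N$, is bar invariant.

**(U4)** The span of the multipartitions of $n$ in Fock space embeds in $\Lambda_e$, compatibly with the bar involution. The vector $|\xi\rangle$ has its beads at $(s_m+\xi^{(m)}_i-i+1,\,m)$, for $1\le i\le s_m$.

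The last three come straight from the definitions. Uglov constructs the part of $\Lambda_E$ with given numbers of beads on each runner and in each component as $\mathbf 1^+_a\otimes_{H_a}\hat H\otimes_{H_b}\mathbf 1^-_b$. Here $\hat H$ is an affine Hecke algebra with parabolic subalgebras $H_a$ and $H_b$, and the basis and involution are induced from $\hat H$. Empty runners do not affect these data, which gives (U2). The wedge in (U3) is proportional to $\mathbf 1^+_a\otimes1\otimes\mathbf 1^-_b$, so it is invariant by unitriangularity. Property (U4) is the definition of the involution on semi-infinite wedges by truncation.

The **canonical basis** consists of the unique bar invariant vectors $\mathcal G(\eta)\in|\eta\rangle+\sum_\xi v\mathbb Z[v]\,|\xi\rangle$.

### 5.2. Bar invariance

**Proposition 5.1.** *Let $\mathbf i=\mathbf i(\lambda)$ have positive positions and labels in $k\mathbb Z$. Then*
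$$\Theta_{\mathbf i}=\sum_{\mathsf S}v^{\deg\mathsf S}\,|\operatorname{shape}(\mathsf S)\rangle,$$
*summed over all $\mathbf i$-tableaux, is bar invariant.*

*Proof.* We obtain $\Theta_{\mathbf i}$ by applying a monomial in the $f_i$ to a wedge of type (U3) on a larger abacus. The use of empty runners goes back to [JM], and our monomials resemble the ladder webs of [CKM].

On the abacus with $e$ runners, give the site $(c,m)$ the position $p(c,m)=kc-m/\ell$ and the label $kc$. Labels then correspond to runners. Since $ke\ge1$, higher sites on a runner have larger positions. The box $(i,j,m)$ has the position and label of the site $(s_m+j-i,m)$.

**Queues.** Insert $N$ new runners before each old one. These form a queue, which holds at most one bead on each runner, with the beads packed towards the following old runner. We use two operations.

- A **departure** $\mathsf D_c$ moves a bead from the old runner $c$ to the back of the next queue. We sum over the choices of bead, with coefficient $v^b$ if there are $b$ beads above it.
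- An **arrival** $\mathsf A_c$ moves the front bead of the preceding queue onto the old runner $c$, and advances the rest of that queue. It has coefficient $v^{-b}$ if there are $b$ beads above the target site, and is $0$ if that site is occupied.

By (U1), each of these is a monomial in the $f_i$ once the lengths of the queues are known. These lengths depend only on the operations already performed, and not on the beads chosen. A bead which departs from $(c,m)$ is bound for $(c+1,m)$.

**The timetable.** Start with all $N$ beads in the queue before runner $1$, with $s_m$ of them bound for $(1,m)$, and with larger $m$ nearer the front. This vector is bar invariant by (U3). Apply the following operations in order of time:

1. for each $m$ and $1\le c\le s_m$, the product $\mathsf A_c(\mathsf D_c\mathsf A_c)^{s_m-c}$ at time $p(c,m)$;
2. for each strand of $\mathbf i$, with position $p$ and label $kc$, the operation $\mathsf D_c$ at time $p$ and $\mathsf A_{c+1}$ at time $p+k$.

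Entries for the same runner have distinct times, because the offsets of $\mathbf i$ are distinct and nonzero. Other ties may be broken arbitrarily.

Regard the initial beads as having departed at the times $p(0,m)<0$, which precede all other departures into their queue. Then the arrivals from each queue occur exactly $k$ later than the departures into it. So every bead travels for time $k$, and the queues end up empty. By (U1) and (U2), the result is a bar invariant vector of $\Lambda_e$. We show that it is $\Theta_{\mathbf i}$.

**The terms are tableaux.** By induction on $c$, all beads arriving in the product (1) are bound for the same site $(c,m)$. So a term survives only if each departure in this product removes the bead which has just arrived. The net effect is to **deposit** one bead at $(c,m)$, with the coefficient of a single arrival, and to send the others on to $(c+1,m)$.

Call the bead deposited at $(s_m-i+1,m)$ the $i$th bead of component $m$, and let $\mathsf S(i,j,m)$ be the time of its $j$th subsequent departure. A bead must reach a site before leaving it, which says that
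$$\mathsf S(i,1,m)>p(i,1,m),\qquad\mathsf S(i,j+1,m)>\mathsf S(i,j,m)+k.$$
The only other constraint is that no bead arrives at an occupied site. The $j$th move of bead $i+1$ ends at the site where the $j$th move of bead $i$ begins. By induction on $j$, bead $i$ reaches this site first. So the constraint is that, whenever $\mathsf S(i+1,j,m)$ is defined, so is $\mathsf S(i,j,m)$, and
$$\mathsf S(i+1,j,m)+k>\mathsf S(i,j,m).$$
These are exactly the conditions for $\mathsf S$ to be an $\mathbf i$-tableau. The final placement of the beads is $|\operatorname{shape}(\mathsf S)\rangle$.

**The exponent is the degree.** A term consists of the following events.

| event | sign | position of site | time |
|---|---|---|---|
| departure for the box $\beta$ | $-$ | $p(\beta)$ | $\mathsf S(\beta)$ |
| arrival for the box $\beta$ | $+$ | $p(\beta)+k$ | $\mathsf S(\beta)+k$ |
| deposit at $(c,m)$ | $+$ | $p(c,m)$ | $p(c,m)$ |

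Call two events on the same runner **inverted** if the earlier one is at a strictly higher site. The number of beads above an event is the sum of the signs of the earlier events above it. Hence each inverted pair contributes minus the product of its signs to the exponent of $v$, and nothing else contributes.

- Two departures are inverted exactly when their strands pass through a crossing wall in $B_{\mathsf S}$. The same holds for the two arrivals. This gives $-2$ for each crossing wall.
- A departure and an arrival are inverted exactly when their strands pass through the corresponding ghost wall. This gives $+1$ for each ghost wall.
- Consider the condition that $(c,m)$ has the label of $\beta$ and $p(\beta)<p(c,m)<\mathsf S(\beta)$. For $1\le c\le s_m$, it says that the deposit at $(c,m)$ is inverted with the departure for $\beta$, which gives $+1$. For $0\le c<s_m$, it says that the deposit at $(c+1,m)$ is inverted with the arrival for $\beta$, which gives $-1$. It fails for $c=0$, since $p(\beta)>0$. So only $c=s_m$ survives, and this gives $+1$ for each red wall.

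Two deposits are never inverted. The total is $\deg\mathsf S$. ∎

### 5.3. Canonical bases

Let $d_{\xi\eta}=[\Delta(\xi):L(\eta)]_v$, where $L(\eta)$ is graded as a quotient of $\Delta(\eta)$. We need one geometric input, the same as in [We1].

**Lemma 5.2.** *Each $\dim_ve_{\mathbf i}L(\eta)$ is bar invariant, and $d_{\xi\eta}\in\delta_{\xi\eta}+v\mathbb N[v]$.*

*Proof.* Rescale the real line so that $\kappa$ and the $\vartheta_m$ are integers. By [We2, Thm. B], $T_{\mathbf d}$ is a graded quotient of $\operatorname{Ext}^\bullet(\bigoplus\mathcal Y_{\mathbf i},\bigoplus\mathcal Y_{\mathbf i})$. Here $\mathcal Y_{\mathbf i}$ is an equivariant complex on a space of quiver representations. It is the pushforward, under a projective map, of the perverse constant sheaf on a smooth variety.

By the decomposition and relative hard Lefschetz theorems, $\mathcal Y_{\mathbf i}=\bigoplus_{\mathcal F}L_{\mathcal F,\mathbf i}\otimes\mathcal F$, where the $\mathcal F$ are distinct simple perverse sheaves and $\dim_vL_{\mathcal F,\mathbf i}$ is bar invariant. As in [CG, §8.6], the simple modules of the Ext algebra are the spaces $\bigoplus_{\mathbf i}L_{\mathcal F,\mathbf i}$. Its graded Cartan matrix is
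$$\dim_v\operatorname{Ext}^\bullet(\mathcal F,\mathcal F')\in\delta_{\mathcal F\mathcal F'}+v\mathbb N[[v]].$$
Since $\dim_ve_{\mathbf i_\eta}L(\eta)=1$, the module $L(\eta)$ is one of these simples with no shift. Finally, $\Delta(\xi)$ is a quotient of the projective cover of $L(\xi)$, which gives the bound on $d_{\xi\eta}$. ∎

*Proof of Theorem B.* Put $G_\eta=\sum_\xi d_{\xi\eta}|\xi\rangle$. By Proposition 3.5,
$$\Theta_{\mathbf i}=\sum_\xi\dim_v\big(e_{\mathbf i}\Delta(\xi)\big)\,|\xi\rangle=\sum_\eta\dim_v\big(e_{\mathbf i}L(\eta)\big)\,G_\eta .$$
Let $\mathbf i$ range over the loadings $\mathbf i_\xi$. The left hand sides are bar invariant by Proposition 5.1. The matrix of coefficients on the right is unitriangular by (3.4), and bar invariant by Lemma 5.2. So each $G_\eta$ is bar invariant. By Lemma 5.2 it is also congruent to $|\eta\rangle$ modulo $v$, and therefore $G_\eta=\mathcal G(\eta)$. ∎
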